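\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Bulk universality for characteristic polynomials of $\beta$-additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\beta$-addition of two spectra extends the eigenvalue law of $A+UBU^*$ to every $\beta>0$. In general it has no matrix model, and it is not known to be a positive measure. We prove a microscopic universality theorem for it in the bulk. For all $\beta>0$ and two deterministic spectra, the correlation function of any even number of characteristic polynomials has the same scaling limit as for the Gaussian $\beta$-ensemble. We also find the exact asymptotics of all even moments of the characteristic polynomial, including the Keating--Snaith constant. We assume only that the two empirical measures converge weakly to limits with at least three and two support points, respectively. The proof rests on a multivariate finite free convolution at the dual parameter $4/\beta$.
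\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $A,B$ be deterministic self-adjoint $N\times N$ matrices and let $U$ be Haar distributed. By Voiculescu's theorem \cite{Vo}, the empirical measure of $A+UBU^*$ approaches a free convolution. For real and complex matrices the spectrum is also understood at the scale of the eigenvalue spacing. Bao, Erd\H{o}s and Schnelli \cite{BES2} prove a local law, and Che and Landon \cite{CL} prove bulk universality. Both proofs work with matrix entries.

Multivariate Bessel functions extend this operation on spectra to all $\beta>0$, see \cite{GM,BCG}. Its global behavior at fixed $\beta$ is described by the law of large numbers in \cite{CX} and the central limit theorem in \cite{Xu}. At the local scale, Keating and Xu \cite{KX} obtain the $\mathrm{Airy}(\beta)$ process at the edge of sums of Gaussian and Laguerre ensembles, and they conjecture an edge limit for general summands. They point to two obstacles in the general case: the generating function is no longer explicit, and it is only conjectured that the sum has a probability law (see also \cite{RV}). The second obstacle also blocks the probabilistic routes to universality, such as the loop equation characterization of \cite{BoH}.

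This article treats general summands in the bulk. Our observables are products of characteristic polynomials at points a distance $O(1/N)$ apart. They are polynomials in the eigenvalues, so their expectations make sense without positivity. Br\'ezin and Hikami \cite{BH} and Keating and Snaith \cite{KS} studied such averages for classical matrix ensembles. For general $\beta$ the closest earlier work is by Desrosiers and Liu \cite{DL}, who show that the Gaussian, Laguerre and Jacobi $\beta$-ensembles share one bulk limit. When $\beta$ is even, the correlation functions of $\mathrm{Sine}(\beta)$ are specializations of that limit, up to a constant and a power of the Vandermonde determinant.

We show that the same limit holds for $\beta$-additions of arbitrary spectra. We know of no earlier result at the scale of the spacing in the bulk for such additions with general $\beta$. The exact asymptotics below appear to be new for $\beta=1,2,4$ as well. We do not prove the positivity conjecture, nor weak convergence of the eigenvalue point process; see Section \ref{sec:further}.

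\subsection{Additions of arbitrary spectra}
Throughout, $k=\beta/2$ and $\theta=2/\beta$. We write $B_a(x;\kappa)$ for the type A Bessel function with multiplicity $\kappa$, recalled in Section \ref{sec:pre}. For $a,b\in\R^N$, the addition $c=a\boxplus_N^\beta b$ is the linear functional $\E$ on symmetric polynomials in $c_1,\dots,c_N$ determined by the identity of power series
\begin{equation}\label{eq:def}
\E\,B_c(x;k)=B_a(x;k)B_b(x;k).
\end{equation}
For $\beta=1,2,4$ this is the expectation over the eigenvalues of $A+UBU^*$, where $A$ and $B$ have spectra $a$ and $b$. Put
\[
\chi_a(z)=\prod_{j=1}^N(z-a_j),\qquad \mu_a=\frac1N\sum_{j=1}^N\delta_{a_j},\qquad G_a(z)=\int\frac{\mu_a(ds)}{z-s},\qquad H_a=\frac1{G_a},
\]
and use the same notation for other tuples and measures.

\subsection{Main result}
Let $a=a(N)$ and $b=b(N)$ be deterministic, and let $E_N\to E$ be real. We make two assumptions.
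\begin{itemize}
\item[(A)] $\mu_a\to\mu_A$ and $\mu_b\to\mu_B$ weakly, where $\mu_A$ and $\mu_B$ are probability measures whose supports contain at least three and at least two points, respectively.
\item[(B)] $E$ is a \emph{bulk point}: there are $\omega_A,\omega_B$ in the open upper half-plane with
\begin{equation}\label{eq:sub}
H_A(\omega_A)=H_B(\omega_B)=\omega_A+\omega_B-E.
\end{equation}
\end{itemize}
These are the subordination equations of free convolution. Write $G_A(\omega_A)=h-\ii\pi\varrho$ with $h\in\R$ and $\varrho>0$. For compactly supported limits, (B) holds throughout the regular bulk of $\mu_A\boxplus\mu_B$, where the density is positive and finite, and $\varrho$ is the density at $E$ \cite[Theorem 2.5]{BES1}.

We check in Section \ref{sec:free} that for large $N$ the system \eqref{eq:sub} for $(\mu_a,\mu_b,E_N)$ has a solution $(\omega_a,\omega_b)\to(\omega_A,\omega_B)$. Set
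\[
G=G_a(\omega_a)=G_b(\omega_b),\qquad J=1-\big(H_a'(\omega_a)-1\big)\big(H_b'(\omega_b)-1\big).
\]
We also check there that $J$ has a nonzero limit.

\begin{thm}\label{thm:main}
Fix $\beta>0$ and an integer $n\ge1$, and assume (A) and (B). As $N\to\infty$, uniformly for $\zeta$ in compact subsets of $\C^{2n}$,
\begin{equation}\label{eq:main}
\E\prod_{i=1}^{2n}\chi_c\Big(E_N+\frac{\zeta_i}N\Big)
=\mathcal Z_N\Big(B_\zeta(\underbrace{G,\dots,G}_n,\underbrace{\bar G,\dots,\bar G}_n;\theta)+o(1)\Big),
\end{equation}
where
\[
\mathcal Z_N=\gamma_n\,\big|\chi_a(\omega_a)\chi_b(\omega_b)G^N\big|^{2n}\,
\frac{\big(4N|G|^2\Im\omega_a\Im\omega_b\big)^{\theta n^2}}{|J|^{\,n+\theta n(n-1)}},
\qquad
\gamma_n=\binom{2n}n\prod_{j=1}^n\frac{\Gamma(1+j\theta)}{\Gamma(1+(n+j)\theta)}.
\]
In particular $\E\,\chi_c(E_N)^{2n}/\mathcal Z_N\to1$.
\end{thm}

\begin{cor}[Bulk universality]\label{cor:main}
Under the same assumptions, locally uniformly in $x\in\C^{2n}$,
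\[
e^{-\frac h\varrho\sum_ix_i}\,\frac{\E\prod_{i=1}^{2n}\chi_c\big(E_N+\frac{x_i}{N\varrho}\big)}{\E\,\chi_c(E_N)^{2n}}
\longrightarrow S(x):=B_x(\underbrace{\ii\pi,\dots,\ii\pi}_n,\underbrace{-\ii\pi,\dots,-\ii\pi}_n;\theta).
\]
\end{cor}

By \cite[Section 2]{DL}, $S(x)=e^{-\ii\pi\sum x_i}\,{}_1F_1^{(\beta/2)}(2n/\beta;4n/\beta;2\pi\ii x)$. This is the bulk limit for the classical $\beta$-ensembles in \cite[Theorem 1.2]{DL}. For $\beta=2$ and $n=1$ it is the sine kernel. For $\beta=2$ the constants $\gamma_1=1$, $\gamma_2=1/12,\dots$ are those of \cite{KS}.

\begin{remark}
No rate of convergence, moment bound or regularity of the spectra is assumed. Atoms, outliers and unbounded supports are allowed. The theorem therefore also applies, conditionally on the summands, to random $a,b$ that satisfy (A) almost surely.
\end{remark}

\begin{remark}\label{rem:pos}
The kernel $S(x,y)$ on $\R^n\times\R^n$ is positive semidefinite, because by \cite{DL} it is a limit of Gram kernels for a probability measure. So let $F$ be a fixed real linear combination of products $\prod_{i=1}^n\chi_c(E_N+x_i/N)$ with real $x_i$. Then $\E F^2/\E\,\chi_c(E_N)^{2n}$ has a nonnegative limit. This is a consequence of the positivity conjecture that now holds unconditionally.
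\end{remark}

\subsection{Proof ingredients}
The expectation of one characteristic polynomial does not depend on $\beta$ \cite{GM} and is the finite free convolution of \cite{MSS}. In Section \ref{sec:dual} we extend this to $m$ polynomials. The result is a bilinear form in $\prod_i\chi_a(z_i)$ and $\prod_i\chi_b(z_i)$ that pairs complementary Jack polynomials in $m$ variables with parameter $\theta$. The passage from $\beta$ to $4/\beta$ is familiar for classical ensembles \cite{BF,DL}. Second moments for the multiplicative finite free convolution are studied in \cite{GP}.

Section \ref{sec:bounds} gives a bound on $|\chi_a|$ over the whole plane that is attained at $\omega_a$ and $\bar\omega_a$. It follows from Jensen's inequality and replaces the search for steepest descent contours, which is why arbitrary spectra are allowed.

In Section \ref{sec:asymp} this bound confines the bilinear form to partitions in a window of width $\sqrt{N\log N}$. On that window the form is a backward heat flow for the Sutherland operator, and we construct the flow explicitly. Section \ref{sec:proof} evaluates the remaining Gaussian integral. As in \cite{BH,DL}, the main term has $n$ variables near each of two conjugate saddle points.

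\medskip\noindent\textbf{Notations.} We put $m=2n$ and $z^L=(z_1\cdots z_m)^L$. The constants $C,c_0>0$ may change from line to line. They do not depend on $N$ or on $\zeta$ in a fixed compact set. All estimates are for large $N$.

\section{Bessel functions and subordination}\label{sec:pre}
\subsection{Jack polynomials and Dunkl operators}
We use standard facts from \cite[Section VI.10]{Mac}, where the parameter is $\alpha=1/\kappa$. Let $P_\lambda(\cdot;\kappa)$ be the Jack functions and $Q_\lambda$ the dual basis; $Q_\lambda$ is a positive multiple of $P_\lambda$. The expansion of $P_\lambda$ in monomial symmetric functions is unitriangular for the dominance order and has nonnegative coefficients. The linear map $Q_\lambda(\cdot;k)\mapsto P_{\lambda'}(\cdot;\theta)$ is an algebra automorphism, and
\begin{equation}\label{eq:cauchy}
\prod_{i,j}(1+x_iy_j)=\sum_\lambda P_\lambda(x;k)P_{\lambda'}(y;\theta).
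\end{equation}
Write $[t]^\kappa_\lambda=\prod_{(i,j)\in\lambda}(t+j-1-\kappa(i-1))$. The Bessel function in $r$ variables is the entire function \cite{OO}
\begin{equation}\label{eq:bessel}
B_y(x;\kappa)=\sum_{\ell(\lambda)\le r}\frac{P_\lambda(y;\kappa)Q_\lambda(x;\kappa)}{[r\kappa]^\kappa_\lambda}=B_x(y;\kappa).
\end{equation}
For scalars $s,t$ it satisfies
\begin{equation}\label{eq:affine}
B_{ty+(s,\dots,s)}(x)=e^{s\sum x_i}B_y(tx).
\end{equation}
The Dunkl operators $\D_i=\partial_i+\kappa\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $x_i$ and $x_j$, commute. For every symmetric polynomial $g$ we have $g(\D)B_y=g(y)B_y$ \cite{Op}.

\subsection{Orthogonality on the torus}
From now on, Jack polynomials, Bessel functions, Dunkl operators and the symbol $[t]_\rho$ carry the parameter $\theta$ unless $k$ is displayed, and there are $m$ variables. On the torus $z_i=e^{\ii\phi_i}$ consider the probability measure
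\[
dM=\frac{\Gamma(1+\theta)^m}{\Gamma(1+m\theta)}\prod_{i<j}|z_i-z_j|^{2\theta}\prod_i\frac{d\phi_i}{2\pi},
\]
and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(M)$. The rule $P_{\sigma+(1^m)}=z_1\cdots z_mP_\sigma$ defines $P_\sigma$ for every weakly decreasing $\sigma\in\Z^m$. The functions $e_\sigma=P_\sigma/\|P_\sigma\|$ form an orthonormal basis of the symmetric part of $L^2(M)$. For a partition $\rho$,
\begin{equation}\label{eq:norm}
\langle P_\rho,Q_\rho\rangle=\frac{[m\theta]_\rho}{[d]_\rho},\qquad d:=1+(m-1)\theta.
\end{equation}
Moreover $z^NP_\rho(1/z)=P_{\rho^c}(z)$, where $\rho^c_i=N-\rho_{m+1-i}$. The rescaled Sutherland operator
\begin{equation}\label{eq:L}
\cL=-\frac1{2N}\Big(\sum_i\partial_{\phi_i}^2+\theta\sum_{i<j}\cot\frac{\phi_i-\phi_j}2\,(\partial_{\phi_i}-\partial_{\phi_j})\Big)
\end{equation}
is symmetric for $\langle\cdot,\cdot\rangle$ on smooth symmetric functions, and
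\begin{equation}\label{eq:eig}
\cL e_\sigma=\cE_\sigma e_\sigma,\qquad \cE_\sigma=\frac1{2N}\sum_i\big(\sigma_i^2+\theta(m+1-2i)\sigma_i\big)\ \ge\ \frac1{2N}\sum_i\sigma_i^2.
\end{equation}
See also \cite[Chapter 12]{F}. Finally, put $\nu_j=j+\theta j(j-1)$. Mehta's integral \cite[Chapter 4]{F} gives, for $\Re V>0$,
\begin{equation}\label{eq:mehta}
\int_{\R^n}e^{-V|t|^2/2}\prod_{i<j}|t_i-t_j|^{2\theta}dt=V^{-\nu_n/2}(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+j\theta)}{\Gamma(1+\theta)}.
\end{equation}

\subsection{Connection to free probability}\label{sec:free}
Let $\mu_1,\mu_2$ be probability measures, neither a point mass. Suppose that $\omega_1,\omega_2$ solve \eqref{eq:sub} for them at a real point $E$, and define $G$ and $J$ as before. There are unique real $s_1,s_2$ for which $\tau_j:=(\omega_j-s_j)G$ is real. Taking imaginary parts in $\omega_j-s_j=\tau_j/G$ gives $\tau_j=\Im\omega_j/(\Im\omega_1+\Im\omega_2)$. Hence $\tau_1+\tau_2=1$ and $s_1+s_2=E$. We translate $\mu_j$ by $-s_j$ and dilate both measures by $|G|$. This does not change $J$, and it brings us to the \emph{normal position}
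\begin{equation}\label{eq:normal}
E=0,\qquad 1/G=w_0=e^{\ii\phi_0},\quad 0<\phi_0<\pi,\qquad \omega_j=\tau_jw_0 .
\end{equation}

\begin{lem}\label{lem:free}
In normal position, fix $j\in\{1,2\}$. Let $\av$ denote the average over $s$ when $\tau_js$ has law $\mu_j$. Put $Y=w_0/(w_0-s)$ and $v_j=\tau_j-\av Y^2$.
\begin{itemize}
\item[(a)] $\av Y=\av|Y|^2=\tau_j$, and $\av\dfrac{|w-s|^2}{|w_0-s|^2}=\Theta_j(w):=1-\tau_j+\tau_j|w|^2$ for all $w\in\C$.
\item[(b)] $\Re v_j>0$ and $\Re(1/v_j)\ge1/(2\tau_1\tau_2)$. The last inequality is strict if $\mu_j$ has at least three support points.
\item[(c)] $v_1+v_2-v_1v_2/(\tau_1\tau_2)=\tau_1\tau_2J$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\av(w_0-s)^{-1}=\tau_j\bar w_0$, so $\av Y=\tau_j$. The imaginary part of the same identity gives $\av|Y|^2=\tau_j$. Expanding $|w-s|^2/|w_0-s|^2=|1+(w/w_0-1)Y|^2$ completes (a).

Next, $\Re v_j=2\av(\Im Y)^2>0$, because $Y$ is real only for $s=0$. Also
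\[
|\tau_1\tau_2-v_j|=|\av(Y-\tau_j)^2|\le\av|Y-\tau_j|^2=\tau_1\tau_2,
\]
which is equivalent to the inequality in (b). Equality forces $Y$ to lie on a line. Since $s\mapsto Y$ is an injection of $\R$ into a circle, this allows at most two values of $s$.

Finally $\av Y^2=\tau_j^2H_j'(\omega_j)$, so $\tau_1\tau_2-v_j=\tau_j^2(H_j'(\omega_j)-1)$. Multiplying these identities for $j=1,2$ gives (c).
\end{proof}

For the limit measures in (A), part (b) shows that $1/v_1+1/v_2-1/(\tau_1\tau_2)$ has positive real part. By (c), $J\ne0$ for these measures. Up to sign, $J$ is the Jacobian of the system \eqref{eq:sub}. Since $H_a\to H_A$ and $H_b\to H_B$ locally uniformly in the upper half-plane, the nondegenerate solution $(\omega_A,\omega_B)$ persists for large $N$. This gives the pair $(\omega_a,\omega_b)$ of Theorem \ref{thm:main}.

By \eqref{eq:def} and \eqref{eq:affine}, the statement \eqref{eq:main} is covariant under the affine maps used above, and these maps converge as $N\to\infty$. \emph{We therefore assume that $(\mu_a,\mu_b)$ is in normal position for every $N$.} The quantities $\tau_a,\tau_b,\phi_0,v_a,v_b$ converge to those of the limit measures.

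\section{Dunkl actions at the dual parameter}\label{sec:dual}
Put $f_a(z)=\prod_{i=1}^m\chi_a(z_i)$. It lies in the span of the $P_\rho$ with $\rho\subset(N^m)$. On this span define a bilinear form by
\[
\{P_\rho,P_\sigma\}=\mathbf 1[\sigma=\rho^c]\,h_\rho\|P_\rho\|^2,\qquad h_\rho=\frac{[d]_\rho[d]_{\rho^c}}{[d]_{(N^m)}}.
\]
Explicitly,
\begin{equation}\label{eq:h}
h_\rho=\prod_{i=1}^m\frac{\Gamma(\rho_i+1+\theta(m-i))\,\Gamma(N-\rho_i+1+\theta(i-1))}{\Gamma(1+\theta(i-1))\,\Gamma(N+1+\theta(i-1))}.
\end{equation}
Let $\mathcal T_\zeta=B_\zeta(\D_1,\dots,\D_m)$ be the symmetric Dunkl translation. On a polynomial only finitely many terms of this series act.

\begin{prop}\label{prop:exact}
For all $a,b\in\R^N$ and $\zeta\in\C^m$, we have $\E f_c(\zeta)=\{\mathcal T_\zeta f_a,f_b\}$.
\end{prop}
\begin{proof}
Let $t=[d]_{(N^m)}$. For a symmetric polynomial $\varphi$ set
\[
(\Phi\varphi)(z)=t\int\varphi(u)B_z(u)u^{-N}dM(u).
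\]
On the torus $P_\rho u^{-N}=\overline{P_{\rho^c}}$. So by \eqref{eq:bessel} and \eqref{eq:norm}, $\Phi P_\rho=0$ if $\rho_1>N$, and otherwise $\Phi P_\rho=t_\rho P_{\rho^c}$ with
\[
t_\rho=\frac t{[d]_{\rho^c}}=\prod_{(i,j)\in\rho}\big(N-j+1+\theta(i-1)\big)=k^{-|\rho|}[Nk]^k_{\rho'}.
\]
We get two identities:
\begin{equation}\label{eq:Phi}
t\int\varphi\psi\,u^{-N}dM=\{\Phi\varphi,\Phi\psi\},\qquad g(\D)\Phi\varphi=\Phi(g\varphi)\quad\text{for symmetric }g.
\end{equation}
The first is checked on pairs of Jack polynomials. The second is the eigenrelation for $B_z(u)=B_u(z)$.

Define
\[
\varphi_a=\sum_{\rho\subset(N^m)}\frac{(-k)^{|\rho|}P_{\rho'}(a;k)}{[Nk]^k_{\rho'}}P_\rho .
\]
By \eqref{eq:cauchy}, $f_a=\sum_\rho(-1)^{|\rho|}P_{\rho'}(a;k)P_{\rho^c}=\Phi\varphi_a$.

The map $Q_\lambda(\cdot;k)\mapsto(-k)^{|\lambda|}P_{\lambda'}$ is a graded algebra automorphism of the symmetric functions. The $Q_\lambda$ with $\ell(\lambda)>N$ span the kernel of restriction to $N$ variables, and their images span the same space as the $P_\rho$ with $\rho_1>N$. Hence $\ker\Phi$ is an ideal, and the map induces a homomorphism from symmetric power series in $N$ variables to symmetric polynomials in $m$ variables modulo $\ker\Phi$. It sends $B_a(\cdot;k)$ to $\varphi_a$. Applied to \eqref{eq:def}, it gives $\E\varphi_c\equiv\varphi_a\varphi_b$ modulo $\ker\Phi$. Therefore
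\[
\E f_c(\zeta)=\Phi(\varphi_a\varphi_b)(\zeta)=t\int(B_\zeta\varphi_a)\,\varphi_b\,u^{-N}dM .
\]
Now apply \eqref{eq:Phi} to each homogeneous component of $B_\zeta$.
\end{proof}

We next move the saddle points to the unit circle. For $j\in\{a,b\}$ put
\[
p_j(w)=\frac{\chi_j(\tau_jw)}{|\chi_j(\omega_j)|},\qquad \Lambda_j(z)=\prod_{i=1}^mp_j(z_i),\qquad \widetilde\Lambda_a=\mathcal T_{\xi/N}\Lambda_a,\quad \xi=\zeta/\tau_a.
\]
Since $\|P_\rho\|=\|P_{\rho^c}\|$, Proposition \ref{prop:exact} and homogeneity give
\begin{equation}\label{eq:sum}
\frac{\E f_c(\zeta/N)}{|\chi_a(\omega_a)\chi_b(\omega_b)|^m}=\sum_{\rho\subset(N^m)}W_\rho\,x_\rho\,y_\rho,
\end{equation}
where
\[
W_\rho=h_\rho\,\tau_a^{-|\rho|}\tau_b^{-|\rho^c|},\qquad x_\rho=\langle\widetilde\Lambda_a,e_\rho\rangle,\qquad y_\rho=\langle\Lambda_b,e_{\rho^c}\rangle.
\]

\section{Properties of the characteristic polynomials}\label{sec:bounds}
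\subsection{A global bound}
Let $\delta(w)=\min(1,|w-w_0|,|w-\bar w_0|)$.

\begin{lem}\label{lem:jensen}
For all $w\in\C$,
\[
|p_a(w)|\le\Theta_a(w)^{N/2}e^{-c_0N\delta(w)^2},\qquad |p_b(w)|\le\Theta_b(w)^{N/2}.
\]
For $|w|=1$ we also have $|p_b(w)|\le e^{-c_0N\delta(w)^2}$.
\end{lem}
\begin{proof}
Fix $j\in\{a,b\}$ and use the notation of Lemma \ref{lem:free}. Let
\[
q_w(s)=\frac{(s-w)(s-\bar w)}{\Theta_j(w)},\qquad X=\frac{q_w(s)}{|w_0-s|^2}.
\]
Then $\av X=1$. Also $0\le X\le C$ for all $w$ and all real $s$, because $|w-s|^2\le(1+|w|^2)(1+s^2)$. On $[0,C]$ we have $\log x\le x-1-c_0(x-1)^2$. Hence
\begin{equation}\label{eq:jensen}
\frac1N\log\frac{|p_j(w)|^2}{\Theta_j(w)^N}=\av\log X\le-c_0\av\frac{(q_w(s)-q_{w_0}(s))^2}{|w_0-s|^4}.
\end{equation}
This proves the first bound for $p_b$.

Fix a norm on polynomials of degree at most two. Evaluation at $s=w_0$ shows that
\[
\|q_w-q_{w_0}\|\ge c_0\frac{|w_0-w|\,|w_0-\bar w|}{\Theta_j(w)}\ge c_0\delta(w).
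\]
The functions $s^l/|w_0-s|^2$, $l=0,1,2$, are bounded and continuous, so their Gram matrix converges. For $j=a$ the limit is positive definite, as $\mu_A$ has three support points. The last average in \eqref{eq:jensen} is then at least $c_0\|q_w-q_{w_0}\|^2$, which proves the bound for $p_a$. If $|w|=1$, then $q_w-q_{w_0}$ is a multiple of $s$. The same lower bound then holds for $j=b$, as $\mu_B$ is not a point mass.
\end{proof}

\subsection{Dunkl translations}
Fix $r_0>0$ with $3r_0<\sin\phi_0$ for all large $N$. Let $\Omega$ be the union of the two discs of radius $r_0$ around $w_0$ and $\bar w_0$. Let $z_*$ be the point with $n$ coordinates $w_0$ followed by $n$ coordinates $\bar w_0$. With the constant of Lemma \ref{lem:jensen}, put
\[
\Psi(z)=\sum_i\big(\tfrac12\log\Theta_a(z_i)-c_0\delta(z_i)^2\big).
\]

\begin{lem}\label{lem:translation}
We have $|\widetilde\Lambda_a|\le Ce^{N\Psi}$ on $\C^m$. On $\Omega^m$ the function $R=\widetilde\Lambda_a/\Lambda_a$ is symmetric, holomorphic and bounded by $C$, and
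\begin{equation}\label{eq:R}
R(z_*)=B_\zeta(G,\dots,G,\bar G,\dots,\bar G)+o(1).
\end{equation}
\end{lem}
\begin{proof}
For $z\in\C^m$ let $O_r$ be the union of the closed polydiscs of radius $r$ around all permutations of $z$. If $F$ is holomorphic near $O_r$ and $0<\epsilon\le r$, then
\begin{equation}\label{eq:cauchyest}
\sup_{O_{r-\epsilon}}|\D_iF|\le\frac C\epsilon\sup_{O_r}|F|.
\end{equation}
For $\partial_i$ this is Cauchy's estimate. For a divided difference at $y\in O_{r-\epsilon}$ it is immediate if $|y_i-y_j|\ge\epsilon/2$. Otherwise the segment from $y$ to $s_{ij}y$ lies in $O_{r-\epsilon/2}$, and Cauchy's estimate applies along it.

Let $B^{(l)}_\xi(x)$ be the component of $B_\xi(x)$ of degree $l$ in $x$. The series \eqref{eq:bessel} has nonnegative coefficients, and $B_{(s,\dots,s)}(x)=e^{s\sum x_i}$. So the absolute values of the coefficients of $B_\xi^{(l)}$ sum to at most $(m\max_i|\xi_i|)^l/l!\le C^l/l!$.

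The function $\Psi$ is symmetric and uniformly Lipschitz, and $|\Lambda_a|\le e^{N\Psi}$. Apply \eqref{eq:cauchyest} $l$ times, starting from $r=l/N$, with $\epsilon=1/N$. This gives
\[
N^{-l}\big|B_\xi^{(l)}(\D)\Lambda_a(z)\big|\le\frac{C^l}{l!}e^{N\Psi(z)}.
\]
Summing over $l$ proves the first claim.

Let $g=p_a'/(Np_a)$. It is bounded within distance $r_0$ of $\Omega$, since $p_a$ has real roots. By the symmetry of $\Lambda_a$,
\[
N^{-1}\D_i(\Lambda_aF)=\Lambda_a\mathcal K_iF,\qquad \mathcal K_i=g(z_i)+N^{-1}\D_i.
\]
As $\Lambda_a$ has degree $Nm$, we get $R=\sum_{l\le Nm}B_\xi^{(l)}(\mathcal K)1$. For $z\in\Omega^m$ apply \eqref{eq:cauchyest} $l$ times, starting from $r=r_0$, with $\epsilon=r_0/l$. Each $\mathcal K_i$ costs a factor $C(1+l/N)\le C$, so the $l$th term is at most $C^l/l!$. For fixed $l$ this term equals $B_\xi^{(l)}(g(z_1),\dots,g(z_m))+O(1/N)$. Since $g(w_0)=\tau_aG$ and $g(\bar w_0)=\tau_a\bar G$, dominated convergence gives \eqref{eq:R}.
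\end{proof}

\section{Asymptotics}\label{sec:asymp}
\subsection{The weights}
Let $L=\lfloor N\tau_a\rfloor$, and write $\rho-L$ for $(\rho_1-L,\dots,\rho_m-L)$. Put
\[
I(x)=x\log\frac x{\tau_a}+(1-x)\log\frac{1-x}{\tau_b}.
\]
For a constant $K$, let $\mathcal W$ be the set of weakly decreasing $\rho\in\Z^m$ with $\sum_i(\rho_i-N\tau_a)^2\le KN\log N$. For large $N$ all of them are partitions inside $(N^m)$.

By \eqref{eq:h}, $W_\rho$ is the reciprocal of $\prod_i\binom N{\rho_i}\tau_a^{\rho_i}\tau_b^{N-\rho_i}$, times ratios of Gamma functions of polynomial size. Stirling's formula therefore gives
\begin{equation}\label{eq:Wglobal}
W_\rho\le N^C\exp\Big(N\sum_iI(\rho_i/N)\Big)\qquad\text{for all }\rho\subset(N^m).
\end{equation}
On $\mathcal W$ the Gamma ratios contribute $(N\tau_a\tau_b)^{\theta m(m-1)/2}(1+o(1))$. Also $\cE_{\rho-L}=\sum_i(\rho_i-N\tau_a)^2/(2N)+o(1)$ there, by \eqref{eq:eig}. The local limit theorem for the binomial law now gives, uniformly on $\mathcal W$,
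\begin{equation}\label{eq:Wlocal}
W_\rho=W_*\exp\Big(\frac{\cE_{\rho-L}}{\tau_a\tau_b}\Big)(1+o(1)),\qquad
W_*=\frac{(2\pi)^n(N\tau_a\tau_b)^{\nu_n+\theta n^2}}{\prod_{j=0}^{m-1}\Gamma(1+j\theta)}.
\end{equation}

\subsection{Tail estimates}
\begin{lem}\label{lem:tail}
If $K$ is large enough, the terms of \eqref{eq:sum} with $\rho\notin\mathcal W$ contribute $O(1)$.
\end{lem}
\begin{proof}
Let $\lambda\subset(N^m)$ and $s_i=\lambda_i/N$. We bound the coefficient of $z_1^{\lambda_1}\cdots z_m^{\lambda_m}$ in $\widetilde\Lambda_a$ by Cauchy's formula on the circles $|z_i|=r_i$, where $\tau_ar_i^2/\Theta_a(r_i)=s_i$. If $s_i$ is $0$ or $1$, we let $r_i$ tend to $0$ or $\infty$. With this choice $\Theta_a(r_i)^{1/2}r_i^{-s_i}=e^{-I(s_i)/2}$. On the $i$th circle $\delta\ge\min(1,|r_i-1|)\ge c_0|s_i-\tau_a|$, because $s_i$ is a bounded Lipschitz function of $r_i$. By Lemma \ref{lem:translation}, the coefficient is at most
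\begin{equation}\label{eq:coef}
C\exp\Big(-N\sum_i\big(\tfrac12I(s_i)+c_0(s_i-\tau_a)^2\big)\Big).
\end{equation}

By triangularity, the monomial symmetric function of index $\lambda$ is orthogonal to $e_\rho$ unless $|\lambda|=|\rho|$ and $\lambda$ dominates $\rho$. In that case their inner product is at most $m!$ in absolute value. By convexity, \eqref{eq:coef} then does not decrease when $\lambda$ is replaced by $\rho$. There are at most $(N+1)^m$ indices $\lambda$, so
\[
|x_\rho|\le N^C\exp\Big(-\frac N2\sum_iI(\rho_i/N)-\frac{c_0}N\sum_i(\rho_i-N\tau_a)^2\Big).
\]
The same argument applies to $\Lambda_b$, with $I(1-s)$ in place of $I(s)$ and without the quadratic term. It gives $|y_\rho|\le N^C\exp(-\frac N2\sum_iI(\rho_i/N))$. Together with \eqref{eq:Wglobal}, these bounds show that the terms outside $\mathcal W$ sum to at most $N^{C-c_0K}$ in absolute value, where $C$ and $c_0$ do not depend on $K$.
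\end{proof}

\subsection{The backward heat flow}
Fix $K$ as in Lemma \ref{lem:tail}. By \eqref{eq:Wlocal}, on $\mathcal W$ the weights act like $W_*e^{\cL/(\tau_a\tau_b)}$. We divide this backward flow between the two summands. Put
\[
T_a=\frac1{2\tau_a\tau_b}+\eta,\qquad T_b=\frac1{2\tau_a\tau_b}-\eta.
\]
By Lemma \ref{lem:free}(b) for the limit measures, we can fix $\eta>0$ so small that
\begin{equation}\label{eq:T}
0<T_j\le\Re(1/v_j)-c_0,\qquad j\in\{a,b\}.
\end{equation}

For $\epsilon\in\{\pm1\}^m$ let $\mathcal U_\epsilon$ be the box $|\phi_i-\epsilon_i\phi_0|\le r_0/4$ in the torus. The boxes are disjoint. On $\mathcal U_\epsilon$ we use the coordinates $t_i=\sqrt N(\phi_i-\epsilon_i\phi_0)$. We call a box \emph{balanced} if $\sum_i\epsilon_i=0$.

\begin{lem}\label{lem:heat}
Let $(\Lambda,v,T,R_*)$ be either $(z^{-L}\widetilde\Lambda_a,v_a,T_a,R(z_*))$ or $(z^{L-N}\Lambda_b,v_b,T_b,1)$. On $\mathcal U_\epsilon$ write $v_i=v$ if $\epsilon_i=1$ and $v_i=\bar v$ if $\epsilon_i=-1$. For each fixed $p>0$ there is a smooth symmetric function $U$, supported in the union of the boxes, with the following properties.
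\begin{itemize}
\item[(i)] $\langle\Lambda,e_\sigma\rangle=e^{-T\cE_\sigma}\langle U,e_\sigma\rangle+O(N^{-p})$, uniformly in $\sigma$.
\item[(ii)] On every box, $|U|+|\cL U|\le Ce^{-c_0|t|^2}$.
\item[(iii)] On a balanced box,
\[
U=R_*|1-Tv|^{-\nu_n}\exp\Big(-\sum_i\frac{v_it_i^2}{2(1-Tv_i)}\Big)+O\big(N^{-1/2}e^{-c_0|t|^2}\big).
\]
\end{itemize}
\end{lem}
\begin{proof}
Put $\hbar=N^{-1/2}$ and fix an integer $q>2p$. Fix a box $\mathcal U_\epsilon$, and call an object invariant if it is unchanged by the permutations that fix $\epsilon$. Every polynomial below has degree and coefficients bounded uniformly in $N$.

\emph{Step 1. Expansion of $\Lambda$.} In the notation of Lemma \ref{lem:free}, for small complex $\psi$,
\[
\frac1N\log\frac{p_j(w_0e^{\ii\psi})}{p_j(w_0)}=\av\log\big(1+Y(e^{\ii\psi}-1)\big)=\ii\tau_j\psi-\frac{v_j\psi^2}2+O(\psi^3).
\]
Since $p_j$ has real coefficients, the expansion at $\bar w_0$ is the same with $\bar v_j$ in place of $v_j$. The factor $z^{-L}$ or $z^{L-N}$ cancels the linear terms $\ii N\tau_j\psi$ up to a bounded coefficient. By Lemma \ref{lem:translation},
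\[
\Lambda=\alpha^{\sum\epsilon_i}\,R_1(\hbar t)\exp\Big(-\frac12\sum_iv_it_i^2+\hbar^{-2}R_2(\hbar t)\Big).
\]
Here $|\alpha|=1$, and $R_1,R_2$ are invariant, holomorphic and uniformly bounded in a fixed neighborhood of $0$. The function $R_2$ vanishes to order three at $0$, and $R_1(0)=R_*$ on a balanced box. Taylor's formula gives invariant polynomials $A_l$, with $A_0=\alpha^{\sum\epsilon_i}R_1(0)$, such that
\begin{equation}\label{eq:expand}
\Lambda=\sum_{l<q}\hbar^lA_l(t)e^{-\sum v_it_i^2/2}+O(N^{-p})
\end{equation}
for $|t|\le\log N$. On the rest of the torus, $\Lambda=O(e^{-c_0\log^2N})$ by Lemmas \ref{lem:jensen} and \ref{lem:translation}. Since $\Re v\ge c_0$, the expansion \eqref{eq:expand} holds on the whole box.

\emph{Step 2. Expansion of $\cL$.} Let
\[
\cL_0=\frac12\sum_i\partial_{t_i}^2+\theta\sum_{i<j,\ \epsilon_i=\epsilon_j}\frac{\partial_{t_i}-\partial_{t_j}}{t_i-t_j}.
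\]
By \eqref{eq:L}, $-\cL=\cL_0+\hbar\,V(\hbar t)\cdot\nabla_t$, where $V$ is an invariant vector field, analytic and uniformly bounded in a complex neighborhood of the box. Taylor expansion of $V$ gives
\[
-\cL=\cL_0+\sum_{1\le l<q}\hbar^l\cL_l+O\big(\hbar^q(1+|t|)^q\big)\cdot\nabla_t ,
\]
where the $\cL_l$ are invariant polynomial vector fields.

\emph{Step 3. Solving order by order.} Let $r$ be the number of indices with $\epsilon_i=1$. For $0\le s\le T$ put
\[
v_i(s)=\frac{v_i}{1-(T-s)v_i},\qquad
g_s(t)=\frac{e^{-\sum v_i(s)t_i^2/2}}{(1-(T-s)v)^{\nu_r/2}(1-(T-s)\bar v)^{\nu_{m-r}/2}},
\]
with the powers continuous in $s$ and equal to $1$ at $s=T$. By \eqref{eq:T}, the $v_i(s)$ and the prefactor are bounded, and $\Re v_i(s)\ge c_0$. On radial functions of a group of $r$ variables, $2\cL_0$ acts as the Laplacian in dimension $\nu_r$. Hence $\partial_sg_s=\cL_0g_s$.

We now solve, for $l=0,\dots,q-1$ in turn and backward from $s=T$,
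\[
\partial_su_l=\sum_{j=0}^l\cL_ju_{l-j},\qquad u_l(T)=A_l\,g_T .
\]
The substitution $u_l=A_l(s,t)g_s(t)$ turns this into
\[
\partial_sA_l=\cL_0A_l-\sum_iv_i(s)t_i\partial_{t_i}A_l+g_s^{-1}\sum_{j=1}^l\cL_ju_{l-j}.
\]
The last term is a known invariant polynomial. The other two terms preserve invariant polynomials and do not raise the degree. So this is a linear differential equation with bounded coefficients in a space of bounded dimension, and its solution is bounded on $[0,T]$. In particular $u_0=A_0g_s$.

\emph{Step 4. Gluing.} Multiply $\sum_{l<q}\hbar^lu_l(s)$ by $\prod_i\vartheta(\hbar t_i)$, where $\vartheta$ is smooth, supported in $(-r_0/4,r_0/4)$, and equal to $1$ near $0$. Let $U_s$ be the sum of these functions over all boxes. The construction commutes with permutations, so $U_s$ is smooth and symmetric.

The cutoff differs from $1$ only where $|t|\ge c_0\sqrt N$. Its image under $\cL$ is bounded, because it is smooth and invariant. It therefore creates only exponentially small errors. Steps 1--3 now give, uniformly on the torus,
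\[
(\partial_s+\cL)U_s=O(N^{-p}),\qquad U_T=\Lambda+O(N^{-p}).
\]
By the symmetry of $\cL$ we get $(\partial_s+\cE_\sigma)\langle U_s,e_\sigma\rangle=O(N^{-p})$. Since $\cE_\sigma\ge0$, integration over $[0,T]$ proves (i) with $U=U_0$. Properties (ii) and (iii) follow from the form of the $u_l$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_a$ and $U_b$ be the two functions given by Lemma \ref{lem:heat}. For weakly decreasing $\rho\in\Z^m$ put
\[
x'_\rho=\langle U_a,e_{\rho-L}\rangle,\qquad y'_\rho=\langle U_b,\overline{e_{\rho-L}}\rangle.
\]
The function $z^{L-N}e_{\rho^c}=\overline{e_{\rho-L}}$ is a basis vector with eigenvalue $\cE_{\rho-L}$. By Lemma \ref{lem:heat}(i),
\[
x_\rho=e^{-T_a\cE_{\rho-L}}x_\rho'+O(N^{-p}),\qquad y_\rho=e^{-T_b\cE_{\rho-L}}y_\rho'+O(N^{-p}).
\]
The size of $\mathcal W$ and the weights on it are bounded by a power of $N$ that does not depend on $p$. Take $p$ large. Since $T_a+T_b=1/(\tau_a\tau_b)$, Lemma \ref{lem:tail}, formula \eqref{eq:Wlocal} and the Cauchy--Schwarz inequality give
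\begin{equation}\label{eq:step}
\sum_{\rho\subset(N^m)}W_\rho x_\rho y_\rho=W_*\Big(\sum_{\rho\in\mathcal W}x_\rho'y_\rho'+o\big(\|U_a\|\,\|U_b\|\big)\Big)+O(1).
\end{equation}

Consider a box with $r$ positive signs. For $\epsilon_i=\epsilon_j$ we have $|z_i-z_j|\le|t_i-t_j|/\sqrt N$, so
\begin{equation}\label{eq:boxes}
\int_{\mathcal U_\epsilon}e^{-c_0|t|^2}dM\le CN^{-(\nu_r+\nu_{m-r})/2}=CN^{-\nu_n-\theta(r-n)^2}.
\end{equation}
By Lemma \ref{lem:heat}(ii), the norms of $U_a$, $U_b$ and $\cL U_a$ are therefore $O(N^{-\nu_n/2})$. Outside $\mathcal W$ we have $\cE_{\rho-L}\ge c_0\log N$ by \eqref{eq:eig}. Hence
\[
\sum_{\rho\notin\mathcal W}|x_\rho'y_\rho'|\le\frac{C\|\cL U_a\|\,\|U_b\|}{\log N}=o(N^{-\nu_n}).
\]
By Parseval's identity, the sum of $x'_\rho y'_\rho$ over all $\rho$ is $\int U_aU_b\,dM$. Since $W_*N^{-\nu_n}\to\infty$, the term $O(1)$ in \eqref{eq:step} can be absorbed, and
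\begin{equation}\label{eq:reduced}
\sum_{\rho\subset(N^m)}W_\rho x_\rho y_\rho=W_*\Big(\int U_aU_b\,dM+o(N^{-\nu_n})\Big).
\end{equation}

By \eqref{eq:boxes}, only the $\binom{2n}n$ balanced boxes contribute to this order, and they contribute equally. On such a box, each of the $n^2$ pairs with $\epsilon_i\ne\epsilon_j$ gives a factor $(2\sin\phi_0)^{2\theta}+o(1)$ for fixed $t$. By Lemma \ref{lem:heat}(iii) and dominated convergence, the integral splits into two Mehta integrals \eqref{eq:mehta}, with parameters
\[
V=\frac{v_a}{1-T_av_a}+\frac{v_b}{1-T_bv_b}
\]
and $\bar V$. Lemma \ref{lem:free}(c) gives
\[
(1-T_av_a)(1-T_bv_b)V=v_a+v_b-\frac{v_av_b}{\tau_a\tau_b}=\tau_a\tau_bJ.
\]
We obtain
\[
\int U_aU_b\,dM=\binom{2n}n\frac{\prod_{j=1}^n\Gamma(1+j\theta)^2}{(2\pi)^n\Gamma(1+m\theta)}\,
\frac{(2\sin\phi_0)^{2\theta n^2}}{(N\tau_a\tau_b|J|)^{\nu_n}}\,\big(R(z_*)+o(1)\big).
\]
With $W_*$ from \eqref{eq:Wlocal}, the right side of \eqref{eq:reduced} becomes
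\[
\gamma_n\,(4N\tau_a\tau_b\sin^2\phi_0)^{\theta n^2}\,|J|^{-\nu_n}\big(R(z_*)+o(1)\big).
\]
In normal position $|G|=1$ and $\tau_a\tau_b\sin^2\phi_0=\Im\omega_a\Im\omega_b$. Formulas \eqref{eq:sum} and \eqref{eq:R} now give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Divide \eqref{eq:main} at $\zeta=x/\varrho$ by \eqref{eq:main} at $\zeta=0$. Then use $G\to h-\ii\pi\varrho$, the symmetry in \eqref{eq:bessel}, and \eqref{eq:affine}.
\end{proof}

\section{Further studies}\label{sec:further}
\subsection{Ratios and the point process}
Corollary \ref{cor:main} computes the moments up to order $2n$ of $\chi_c(E_N+\cdot/N)/\chi_c(E_N)$ under the weight $\chi_c(E_N)^{2n}$. These do not by themselves determine the eigenvalue correlation functions of the unweighted addition. For those one would need ratios of characteristic polynomials. Lemma \ref{lem:jensen} bounds $|\chi_a|$ from above only, so it does not control denominators.

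\medskip\noindent\textbf{Question:} Under (A) and (B), do the rescaled correlation functions of $a\boxplus_N^\beta b$ near $E$ converge, as distributions, to those of $\mathrm{Sine}(\beta)$?

\subsection{Positivity}
The positivity conjecture implies $\E\prod_{i=1}^n\chi_c(z_i)\chi_c(\bar z_i)\ge0$ for all $N$, $n$ and $z\in\C^n$. Remark \ref{rem:pos} concerns only the microscopic limit of such inequalities.

\medskip\noindent\textbf{Question:} Can these inequalities be derived at finite $N$ from Proposition \ref{prop:exact} and the fact that $\chi_a$ and $\chi_b$ have real roots?

\end{document}
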